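\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Sk}{\mathcal{A}}

\begin{document}

\title{Typical ranks of Hermitian tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N07; Secondary 15A69, 14P10, 81P40}
\keywords{Hermitian tensor, Typical rank, Partial transpose, Koszul flattening}

\begin{abstract}
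We determine the range of the typical ranks of Hermitian tensors, asked for by Nie and Yang, exactly on $\CC^2\otimes\CC^n$, and up to an additive constant independent of $n$ on every space $\CC^{m_1}\otimes\dots\otimes\CC^{m_k}\otimes\CC^n$. On $\CC^2\otimes\CC^n$ the typical ranks are the integers from $2n$ to $3n$ for $n$ even, and to $3n-1$ for $n$ odd. The number of typical ranks is unbounded in $n$ for $\CC^2\otimes\CC^n$ and $\CC^3\otimes\CC^n$, and in no other case. Furthermore, we show that every qubit-qudit state is a real combination of $3n-1$ pure product states, which is optimal, and we exhibit spaces of structured tensors of order three with arbitrarily many typical ranks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $T$ be a Hermitian tensor of format $(m_1,\dots,m_k,n)$, that is, a Hermitian operator on $\CC^{m_1}\otimes\dots\otimes\CC^{m_k}\otimes\CC^n$, where $k\geq1$ and all dimensions are at least two. We study the ways of writing
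\begin{equation}\label{dec}
T=\lambda_1u_1u_1^*+\dots+\lambda_hu_hu_h^*
\end{equation}
with real coefficients $\lambda_i$ and product vectors $u_i=a_{i,1}\otimes\dots\otimes a_{i,k}\otimes b_i$. The least possible $h$ is the \textit{Hermitian rank} $\rk(T)$.

Hermitian tensors encode both real valued multi-quadratic polynomials in complex variables and mixed quantum states \cite{NY20}. For a state, (\ref{dec}) is called a \textit{local pseudomixture}, and negative coefficients are unavoidable exactly when the state is entangled \cite{STV98}, \cite{VT99}.

We say that $h$ is a \textit{typical rank} if all the tensors in some non-empty Euclidean open set have rank $h$. A complex tensor space has just one typical rank, its generic rank. Hermitian tensors form a real vector space, and J. Nie and Z. Yang asked whether their typical rank is unique and, if not, what the range of the typical ranks is \cite{NY20}.

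Our goal is to find this range. The closest result we know is due to A. Sanpera, R. Tarrach and G. Vidal, who proved that an entangled state on $\CC^2\otimes\CC^2$ is a pseudomixture of four or five product states \cite{STV98}. Typical ranks of real tensors and forms have been studied extensively \cite{tBK99}, \cite{CO12}, \cite{BT15}, \cite{SMS17}, \cite{BBO18}, \cite{BER24}. Binary forms of degree $d$ have all the typical ranks from $\lfloor d/2\rfloor+1$ to $d$ \cite{Bl15}. On the other hand, the known examples of order three have at most two, and P. Comon and G. Ottaviani remarked that a higher order seems necessary to get more \cite{CO12}. We know of no earlier family of tensor spaces of fixed order with an unbounded number of typical ranks.

Set $M=m_1\cdots m_k$ and $\delta=\sum_i(m_i-1)$. The typical ranks always form an interval of integers $[g,R]$. Theorems \ref{two} and \ref{main} give the following values and bounds.
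\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Format & Smallest typical rank & Largest typical rank\\
\hline
$(2,n)$, $n$ even & $g=2n$ & $R=3n$\\
\hline
$(2,n)$, $n$ odd & $g=2n$ & $R=3n-1$\\
\hline
$(3,n)$ & $\frac92(n-2)\leq g\leq\frac92(n+1)$ & $5n-2\leq R\leq5n+2$\\
\hline
$M\geq4$ & $g\geq\frac{M^2}{2}(n-\delta)$ & $R\leq\frac{M^2}{2}(n+1)$
\end{tabular}
\end{center}
In particular, for fixed $m_1,\dots,m_k$ and $n\to\infty$,
$$
g=\frac{M^2}{2}\,n+O(1),\qquad R=\max\left\{\frac{M^2}{2},\,2M-1\right\}n+O(1).
$$
For $M\geq3$ we do not determine the additive constants. So we do not decide whether a given format with $M\geq4$ has a single typical rank, and the last line of the table is informative only when $n$ is large compared with $\delta$.

Let us explain the main ideas for the format $(2,n)$. The positive eigenvalues of $T$ force positive coefficients in (\ref{dec}), and the negative eigenvalues of its partial transpose force negative ones. These two counts can be large at the same time, and they do not drop under perturbation. For the upper bound we remove one slice of $T$, chosen to be singular whenever possible. The terms used for this have free parameters, which we spend to make the next pair of slices a definite pencil. For larger formats we use limits of decompositions, in which the terms that account for the off-diagonal blocks of $T$ bring the cost of the diagonal blocks down to their complex generic rank.

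The same method has two further applications. In Theorem \ref{states} we extend the bound of \cite{STV98} to all $n$: every state on $\CC^2\otimes\CC^n$ has Hermitian rank at most $3n-1$, and each value from $2n$ to $3n-1$ occurs on an open set of states. In Theorem \ref{nets} we find all the typical ranks of triples of Hermitian matrices, and of triples of real skew-symmetric matrices of size divisible by four. For instance, $6,7,8$ are all typical for triples of Hermitian $4\times4$ matrices. So order three does allow more than two typical ranks. The corresponding question for real arrays without any symmetry is not settled here.

\subsection*{Organization of the paper}
Section \ref{Typ} contains the general facts on typical ranks and the lower bound coming from partial transposition. In Section \ref{Net} we treat triples of matrices. In Section \ref{Qub} we deal with the format $(2,n)$ and with states. Finally, in Section \ref{Big} we consider all the other formats.

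\section{Typical ranks and inertia}\label{Typ}
We denote by $\He_n$ the real vector space of Hermitian $n\times n$ matrices, and by $\Sk_n$ that of real skew-symmetric ones. We will work in the following real vector spaces $E$, whose elements of rank one are listed on the right:
$$
\begin{array}{ll}
\He_{m_1,\dots,m_k,n}=\He_{m_1}\otimes\dots\otimes\He_{m_k}\otimes\He_n, & \lambda\,a_1a_1^*\otimes\dots\otimes a_ka_k^*\otimes bb^*;\\[2pt]
\RR^p\otimes\He_n, & v\otimes bb^*;\\[2pt]
\RR^p\otimes\Sk_n, & v\otimes(bc^t-cb^t).
\end{array}
$$
Here $\lambda$ and $v$ are real, and so are $b,c$ in the last line. We write $\rk$ for the least number of such summands, and $\rank$ for the rank of a matrix. The numbers of positive and negative eigenvalues of a Hermitian matrix are denoted by $\nu_+$ and $\nu_-$. Both are subadditive and lower semicontinuous.

In each case the elements of rank at most one are the image of a real polynomial map. The \textit{tangent space} at such an element is the image of the differential of this map. It does not change when the element is multiplied by a non-zero real number. \textit{General} means outside a proper algebraic subset of the parameter space.

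Let $C_h\subseteq E$ be the Euclidean closure of $\{\rk\leq h\}$. Then $C_h+C_{h'}\subseteq C_{h+h'}$, and every tangent vector lies in $C_2$, being a limit of difference quotients. The sets $\{\rk=h\}$ are semialgebraic, so they are nowhere dense unless $h$ is typical. Therefore, the largest typical rank is the least $R$ with $C_R=E$.

The complexification of $\He_n$ is $\CC^n\otimes\CC^n$. When the real and imaginary parts of $b$ are allowed to be complex, $b$ and $\overline b$ become independent vectors. So complexifying the parametrizations above gives all the rank one tensors of $(\CC^{m_1})^{\otimes2}\otimes\dots\otimes(\CC^n)^{\otimes2}$, of $\CC^p\otimes\CC^n\otimes\CC^n$, and of $\CC^p\otimes\bigwedge^2\CC^n$ respectively.

The next two lemmas are essentially in \cite{BT15} and \cite{BBO18}. We include the proofs since we will also need them on the cone of positive definite tensors.

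\begin{Lemma}\label{min}
Let $g$ be the generic rank of the complexification of $E$. Then the tangent spaces at $g$ general elements of rank one span $E$, and $g$ is the smallest typical rank of $E$.
\end{Lemma}
\begin{proof}
Consider the polynomial map that adds $h$ elements of rank one. Its differential is surjective at a general real point if and only if it is so at a general complex point, that is, if and only if $h\geq g$. Hence $C_{g-1}$ is nowhere dense, while $\{\rk\leq g\}$ has interior points.
\end{proof}

We say that $h$ is typical on an open set $\Omega\subseteq E$ if the rank equals $h$ on a non-empty open subset of $\Omega$.

\begin{Lemma}\label{int}
The ranks that are typical on a connected open set $\Omega\subseteq E$ form an interval of integers.
\end{Lemma}
\begin{proof}
Assume that $h$ is typical on $\Omega$ and $h+1$ is not. Then $\{\rk=h+1\}$ is nowhere dense in $\Omega$, so an open subset of $\Omega$ contained in $C_{h+1}$ is contained in $C_h$. Let $O\neq\emptyset$ be the interior of $C_h\cap\Omega$. If $U$ has rank one, $(O+U)\cap\Omega$ is open and contained in $C_{h+1}$, and hence it is contained in $O$.

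Fix a basis of $E$ made of elements of rank one. Any two points of $\Omega$ are joined by a broken line in $\Omega$ whose segments are parallel to these vectors. So $O=\Omega$, and no rank greater than $h$ is typical on $\Omega$.
\end{proof}

\subsection{Partial transposition}
Write $T\in\He_{m,n}$ as an $m\times m$ array of $n\times n$ blocks $T_{ij}$. The \textit{partial transpose} $T^\Gamma$ is the Hermitian matrix with blocks $T_{ji}$. It is the basis of the separability test in \cite{Pe96}, and it was applied to pseudomixtures of two qubits in \cite{STV98}. For real forms, the signs of the coefficients of a decomposition are bounded in a similar way by the inertia of the catalecticant \cite{Re10}, \cite{BBO18}.

\begin{Proposition}\label{inertia}
For any $T\in\He_{m,n}$, all the tensors in a neighborhood of $T$ have rank at least $\nu_+(T)+\nu_-(T^\Gamma)$.
\end{Proposition}
\begin{proof}
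Both $aa^*\otimes bb^*$ and its partial transpose $\overline a\,\overline a^{\,*}\otimes bb^*$ are positive semidefinite matrices of rank one. So a decomposition of $T$ has at least $\nu_+(T)$ positive coefficients and at least $\nu_-(T^\Gamma)$ negative ones. We conclude by semicontinuity.
\end{proof}

\begin{Lemma}\label{examples}
\leavevmode
\begin{itemize}
\item[(i)] For $n$ even there is $T\in\He_{2,n}$ with $\nu_+(T)=\nu_-(T^\Gamma)=\frac{3n}{2}$.
\item[(ii)] For all $m,n$ there is a positive definite $T\in\He_{m,n}$ with $\nu_-(T^\Gamma)\geq(m-1)(n-1)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $F$ be the operator exchanging the factors of $\CC^2\otimes\CC^2$, and let $w=e_1\otimes e_1+e_2\otimes e_2$. Then $2F-I$ has eigenvalues $1,1,1,-3$, and its partial transpose $2ww^*-I$ has eigenvalues $3,-1,-1,-1$. So $T=(2F-I)\otimes I_{n/2}$ proves (i).

By a theorem of N. Johnston \cite{Jo13} there is a positive semidefinite $T\in\He_{m,n}$ whose partial transpose has $(m-1)(n-1)$ negative eigenvalues. Adding a small positive multiple of the identity gives (ii).

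For $m=2$, a case which goes back to \cite{CD12}, one may take $T=\sum_{j=1}^{n-1}w_jw_j^*$ with $w_j=e_1\otimes e_j+j\,e_2\otimes e_{j+1}$. Indeed, the $n-1$ planes $\langle e_2\otimes e_j,e_1\otimes e_{j+1}\rangle$ are invariant under $T^\Gamma$, which has determinant at most $(j-1)^2-j^2<0$ on the $j$-th one.
\end{proof}

\section{Nets of Hermitian and skew-symmetric matrices}\label{Net}
In this section we consider \textit{nets}, that is, triples $A=(A_0,A_1,A_2)$ in $\RR^3\otimes\He_n$ or $\RR^3\otimes\Sk_n$. We begin with the upper bounds. Removing one slice while improving the remaining pencil is a classical device for complex tensors \cite{AS79}. Here we use it to make the spectrum of the pencil real.

\begin{Proposition}\label{upnet}
Every $A\in\RR^3\otimes\He_n$ is a sum of $2n$ terms $v\otimes bb^*$ with $v=(v_0,v_1,v_2)$ and $v_0\neq0$. If $n$ is odd, $2n-1$ such terms are enough for a dense set of nets.
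\end{Proposition}
\begin{proof}
Write $A_2=\sum_{j=1}^n\mu_jb_jb_j^*$ with $b_1,\dots,b_n$ orthonormal, and take $t>0$ such that $P=A_0+t\sum_jb_jb_j^*$ is positive definite. Then $P$ and $A_1$ are simultaneously diagonalizable by congruence: $P=\sum_{j=1}^nc_jc_j^*$ and $A_1=\sum_{j=1}^nx_jc_jc_j^*$ with $x_j\in\RR$. Hence
\begin{equation}\label{netdec}
A=\sum_j(-t,0,\mu_j)\otimes b_jb_j^*+\sum_{j=1}^n(1,x_j,0)\otimes c_jc_j^*.
\end{equation}

Now let $n$ be odd. The function $\det(A_1\cos\theta+A_2\sin\theta)$ takes opposite values at $0$ and $\pi$, so it has a zero. A rotation in the last two coordinates of $\RR^3$ does not affect $v_0$. Thus we may assume that $A_2b_n=0$ for a unit vector $b_n$. Perturbing $A_0$ slightly, and replacing $A$ by $-A$ if necessary, we may also assume that $b_n^*A_0b_n>0$. Complete $b_n$ to an orthonormal basis of eigenvectors of $A_2$. For $t$ large $P=A_0+t\sum_{j<n}b_jb_j^*$ is positive definite, since it is so on $b_n^\perp$ and the Schur complement tends to $b_n^*A_0b_n$. So (\ref{netdec}) holds with only $n-1$ terms in the first sum.
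\end{proof}

\begin{Proposition}\label{upskew}
Let $n$ be even. Every $A\in\RR^3\otimes\Sk_n$ with $A_2$ invertible has rank at most $n$.
\end{Proposition}
\begin{proof}
Write $A_2=\sum_{j=1}^{n/2}\omega_j$, where the $\omega_j\in\Sk_n$ are matrices of rank two. Subtracting $\sum_j(-t,-jt,1)\otimes\omega_j$ from $A$ leaves $(P,Q,0)$, with $P=A_0+tA_2$ and $Q=A_1+t\sum_jj\omega_j$. As $t\to\infty$ the roots of the real polynomial $\Pf(xP-Q)$ tend to $1,\dots,\frac n2$. So for $t$ large $P$ is invertible, and the roots $x_j$ are real and distinct.

The kernels of the matrices $x_jP-Q$ have dimension at least two, and they are eigenspaces of $P^{-1}Q$. So they are planes with direct sum $\RR^n$, and they are mutually orthogonal for $P$ and $Q$. This writes $(P,Q,0)$ as a sum of $\frac n2$ terms.
\end{proof}

For the lower bounds we use the inertia of the Koszul flattening
$$
K(A)=\begin{pmatrix}0&-A_2&A_1\\A_2&0&-A_0\\-A_1&A_0&0\end{pmatrix},
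$$
whose rank gives Strassen's equations \cite{St83}, \cite{Ot07}. Note that $iK(A)$ is Hermitian when the $A_j$ are Hermitian, and $K(A)$ is real symmetric when they are real skew-symmetric.

\begin{Proposition}\label{lownet}
There is a non-empty open subset of $\RR^3\otimes\He_n$ on which the rank is at least $2n$ for $n$ even, and at least $2n-1$ for $n$ odd. If $4$ divides $n$, there is a non-empty open subset of $\RR^3\otimes\Sk_n$ on which the rank is at least $n$ and $K$ is invertible.
\end{Proposition}
\begin{proof}
We have $K(v\otimes B)=L_v\otimes B$, where $L_v$ is a real skew-symmetric $3\times3$ matrix with eigenvalues $0,\pm i|v|$. So $iK(v\otimes bb^*)$ has one negative eigenvalue, and $K(v\otimes(bc^t-cb^t))$ has two. Hence $\rk(A)\geq\nu_-(iK(A))$ in the Hermitian case, and $\rk(A)\geq\frac12\nu_-(K(A))$ in the skew-symmetric case.

Let $J=(J_0,J_1,J_2)$ be skew-Hermitian $n\times n$ matrices satisfying the quaternion relations $J_0^2=J_1^2=J_2^2=J_0J_1J_2=-I$. Such matrices exist for $n$ even, and can be taken real if $4$ divides $n$. Let $C$ be the $3n\times n$ matrix obtained by stacking them. The relations give
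$$
K(J)=CC^*-I,\qquad C^*C=3I.
$$
So $K(J)$ has the eigenvalue $2$ with multiplicity $n$, and the eigenvalue $-1$ with multiplicity $2n$. We take $A=J$ in the skew-symmetric case, and $A=-iJ$ in the Hermitian case with $n$ even. For $n$ odd we take the direct sum of the example of size $n-1$ and a non-zero net of size one, which gives $2(n-1)+1$ negative eigenvalues. The bounds persist near $A$ by semicontinuity.
\end{proof}

It remains to find the complex generic ranks. For ordinary nets the value is classical \cite{St83}, \cite{Ot07}, and systems of complex skew-symmetric forms are studied in \cite{AW13}. The following lemma gives a short proof in both cases.

\begin{Lemma}\label{block}
Let $v_i,v_j'\in\CC^3$ be general, for $i,j=1,2,3$, and let $b_1,b_2,b_3$ and $c_1,c_2,c_3$ be two triples of pairwise independent vectors in $\CC^2$. Then
$$
\CC^3\otimes\CC^2\otimes\CC^2=\sum_iv_i\otimes b_i\otimes\CC^2+\sum_jv_j'\otimes\CC^2\otimes c_j.
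$$
\end{Lemma}
\begin{proof}
Let $f$ be a trilinear form vanishing on the right hand side. Then $f(v_i,x,y)=\beta_i(x)\mu_i(y)$, where $\beta_i,\mu_i$ are linear forms, $\beta_i\neq0$ and $\beta_i(b_i)=0$. Rescaling, we may assume that $\sum_i\beta_i=0$ and $\sum_jc_j=0$. Write $v_j'=\sum_i\gamma_{ji}v_i$. The condition $f(v_j',\cdot,c_j)=0$ reads $\sum_i\gamma_{ji}\mu_i(c_j)\beta_i=0$. So $\gamma_{ji}\mu_i(c_j)=t_j$ does not depend on $i$. Dividing by $\gamma_{ji}$ and summing over $j$, we get $\sum_jt_j/\gamma_{ji}=0$ for all $i$. The matrix $(1/\gamma_{ji})$ is general, hence invertible. So all the $t_j$ vanish, and $f=0$.
\end{proof}

\begin{Proposition}\label{gennet}
For $n\geq2$ the generic rank of $\CC^3\otimes\CC^n\otimes\CC^n$ is $\lceil\frac{3n}{2}\rceil$. If $4$ divides $n$, the generic rank of $\CC^3\otimes\bigwedge^2\CC^n$ is $\frac{3n}{4}$.
\end{Proposition}
\begin{proof}
A tensor of rank one contributes at most two to the rank of $K$ in the first case, and at most four in the second. Moreover, $K$ is generically invertible. In the second case this follows from Proposition \ref{lownet}. In the first case $\rank K(I,A_1,A_2)=2n+\rank[A_1,A_2]$, and the commutator of a cyclic shift with a diagonal matrix with distinct entries is invertible. This proves the lower bounds.

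For the upper bounds it is enough to exhibit the stated number of points whose tangent spaces span. In the first case split $\CC^n$ into planes $V_\alpha$, together with one line if $n$ is odd. Take three general tensors of rank one in $\CC^3\otimes V_\alpha\otimes V_\alpha$ for each plane, and two for the line. Their tangent spaces span the diagonal blocks. For a plane this holds since a general net of $2\times2$ matrices meets the quadric of singular matrices in a conic, and so has rank three. For the line it is clear.

The tangent space at $v\otimes b\otimes c$ contains $v\otimes b\otimes V_\beta$ and $v\otimes V_\beta\otimes c$. So Lemma \ref{block} shows that the block $\CC^3\otimes V_\alpha\otimes V_\beta$ is spanned when $V_\alpha,V_\beta$ are distinct planes. If one of them is the line, the block is $\CC^3\otimes\CC^2$. It is spanned by $v_1'\otimes\CC^2$, $v_2'\otimes\CC^2$ and the three vectors $v_i\otimes b_i$.

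In the second case split $\CC^n$ into spaces $V_\alpha$ of dimension four, and take three general tensors of rank one in each $\CC^3\otimes\bigwedge^2V_\alpha$. The diagonal blocks are spanned, since a general plane meets the Klein quadric in a conic. The three bivectors in $\bigwedge^2V_\alpha$ correspond to three general planes of $V_\alpha$. Under a suitable isomorphism $V_\alpha\cong\CC^2\otimes\CC^2$ these planes are $b_i\otimes\CC^2$, with the $b_i$ pairwise independent. The $i$-th tangent space contains $v_i\otimes(b_i\otimes\CC^2)\otimes V_\beta$. Tensoring the equality of Lemma \ref{block} with $\CC^2\otimes\CC^2$, we see that the off-diagonal blocks are spanned as well.
\end{proof}

\begin{thm}\label{nets}
Let $n\geq2$. The typical ranks of $\RR^3\otimes\He_n$ are the integers from $\lceil\frac{3n}{2}\rceil$ to $2n$ for $n$ even, and from $\lceil\frac{3n}{2}\rceil$ to $2n-1$ for $n$ odd. If $4$ divides $n$, the typical ranks of $\RR^3\otimes\Sk_n$ are the integers from $\frac{3n}{4}$ to $n$.
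\end{thm}
\begin{proof}
The smallest typical ranks are given by Lemma \ref{min} and Proposition \ref{gennet}, and the largest by Propositions \ref{upnet}, \ref{upskew} and \ref{lownet}. Lemma \ref{int} gives the values in between.
\end{proof}

\section{A factor of dimension two}\label{Qub}
Hermitian tensors are related to systems of Hermitian matrices through their first column. For $T\in\He_{m,n}$ define $c(T)=(A_0,\dots,A_{2m-2})\in\RR^{2m-1}\otimes\He_n$ by
$$
T_{11}=A_0,\qquad T_{j+1,1}=A_{2j-1}+iA_{2j}\quad\text{for }j=1,\dots,m-1.
$$
The map $c$ is surjective, and its kernel is a copy of $\He_{m-1,n}$.

\begin{Lemma}\label{lift}
If $c(T)$ is a sum of $h$ terms $v\otimes bb^*$ with $v_0\neq0$, then $T$ is a sum of $h$ Hermitian tensors of rank one and an element of $\He_{m-1,n}$.
\end{Lemma}
\begin{proof}
Set $a=(v_0,v_1+iv_2,\dots,v_{2m-3}+iv_{2m-2})^t$. Then $c(v_0^{-1}aa^*\otimes bb^*)=v\otimes bb^*$.
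\end{proof}

\begin{thm}\label{two}
Let $n\geq2$. The typical ranks of $\He_{2,n}$ are the integers from $2n$ to $3n$ for $n$ even, and from $2n$ to $3n-1$ for $n$ odd. Furthermore, every tensor in $\He_{2,n}$ has rank at most $3n$.
\end{thm}
\begin{proof}
A general tensor in $\CC^2\otimes\CC^2\otimes\CC^n\otimes\CC^n$ consists of two general pencils of $n\times n$ matrices, each of rank $n$. It also has an invertible flattening of size $2n$. So the generic rank is $2n$, and by Lemma \ref{min} this is the smallest typical rank.

The elements of $\He_{1,n}=\He_n$ have rank at most $n$. By Proposition \ref{upnet} and Lemma \ref{lift}, all the tensors in $\He_{2,n}$ have rank at most $3n$, and for $n$ odd those of rank at most $3n-1$ are dense. By Proposition \ref{inertia} and Lemma \ref{examples}, the rank is at least $3n-1$ on a non-empty open set, and for $n$ even it is at least $3n$ on a non-empty open set. We conclude by Lemma \ref{int}.
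\end{proof}

The proof gives the following procedure. For $n$ even it returns a decomposition of minimal length near the tensor in Lemma \ref{examples} (i).

\begin{Alg}\label{alg}
\textbf{Input:} $T\in\He_{2,n}$.
\begin{itemize}
\item[-] Compute $c(T)=(A_0,A_1,A_2)$ and the spectral decomposition of $A_2$.
\item[-] Choose $t>\|A_0\|$, and diagonalize $A_0+tI$ and $A_1$ simultaneously to get (\ref{netdec}).
\item[-] Lift these $2n$ terms as in Lemma \ref{lift}, and subtract them from $T$.
\item[-] The remainder is $e_2e_2^*\otimes B$. Compute the spectral decomposition of $B$.
\end{itemize}
\end{Alg}

\subsection*{Decompositions of states}
A \textit{state} is a positive semidefinite tensor; the normalization of the trace plays no role here. The following lemma is the separability criterion of \cite{KCKL00}, together with a count of the terms.

\begin{Lemma}\label{sep}
A state $T\in\He_{2,n}$ with $T_{12}=T_{21}$ is a sum of $\rank(T)$ terms $aa^*\otimes bb^*$.
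\end{Lemma}
\begin{proof}
Write $T=W^*W$, where $W=(X\ Y)$ has $\rank(T)$ rows and $X,Y$ have $n$ columns. Since $X^*Y=Y^*X$, we have $(X+iY)^*(X+iY)=(X-iY)^*(X-iY)$. So $U(X+iY)=X-iY$ for a unitary matrix $U$. Multiplying $W$ on the left by a unitary matrix, we may assume that $U$ is diagonal, with entries $e^{2i\theta_j}$. Then the $j$-th rows of $X$ and $Y$ satisfy $x_j\sin\theta_j+y_j\cos\theta_j=0$. Hence each row of $W$ is a product vector.
\end{proof}

\begin{thm}\label{states}
Every state in $\He_{2,n}$ has rank at most $3n-1$. Each of the integers $2n,\dots,3n-1$ is typical on the cone of positive definite tensors.
\end{thm}
\begin{proof}
Let $T$ be a state. For $N\in\He_2$ consider the slice $T(N)=\sum_{i,j}N_{ji}T_{ij}\in\He_n$. We claim that if $\det N<0$ and $\rho=\rank T(N)$, then
\begin{equation}\label{slice}
\rk(T)\leq\rho+\min\{2n,\ \rank(T)+\rho\}.
\end{equation}
All such $N$ are congruent. So, after a linear change of coordinates on $\CC^2$, we may assume that $T(N)=A_2$, where $T_{21}=A_1+iA_2$. Write $A_2=\sum_{j=1}^\rho\mu_jb_jb_j^*$, and set $a_j=(1,-i\mu_j)^t$. Then $T+\sum_ja_ja_j^*\otimes b_jb_j^*$ is a state whose off-diagonal blocks are both $A_1$. Lemma \ref{sep} gives (\ref{slice}).

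If $T(N)$ is singular for some $N$ with $\det N<0$, then (\ref{slice}) yields $\rk(T)\leq3n-1$. Assume that there is no such $N$. The set $\{\det N<0\}$ is connected and stable under $N\mapsto-N$, so $\nu_+(T(N))=\frac n2$ on it. For $a\in\CC^2$ the matrix $aa^*$ lies in the closure of this set, and $T(aa^*)$ is positive semidefinite. Therefore, $Z_a=\ker T(aa^*)$ has dimension at least $\frac n2$. Since $T$ is positive semidefinite, $a\otimes Z_a\subseteq\ker T$.

If $\rank(T)\geq n$, this forces $\ker T=(e_1\otimes Z_{e_1})\oplus(e_2\otimes Z_{e_2})$. A non-zero $z\in Z_{e_1+e_2}$ then lies in $Z_{e_1}\cap Z_{e_2}$. So $z$ is killed by all the blocks of $T$, and all the slices are singular, a contradiction. Hence $\rank(T)\leq n-1$, and (\ref{slice}) again yields $\rk(T)\leq3n-1$.

By Proposition \ref{inertia} and Lemma \ref{examples} (ii), the rank $3n-1$ is typical on the positive definite cone. Now take $2n$ general product vectors $u_i$. They form a basis of $\CC^{2n}$, so $\sum_iu_iu_i^*$ is positive definite. By Lemma \ref{min} the tangent spaces at the $u_iu_i^*$ span $\He_{2,n}$. Hence all the nearby tensors have rank at most $2n$, and exactly $2n$ since they are invertible matrices. We conclude by Lemma \ref{int}.
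\end{proof}

\begin{Remark}
If $T$ is positive definite, $T_{11}-xT_{22}$ is singular for some $x>0$. So the proof gives a decomposition with at most $2n$ positive and $n-1$ negative coefficients. Neither number can be lowered for the states in Lemma \ref{examples} (ii).
\end{Remark}

\section{The remaining formats}\label{Big}
We write $g(m_1,\dots,m_k,n)$ and $R(m_1,\dots,m_k,n)$ for the smallest and the largest typical rank. We start with the Hermitian analogue of the bound for real pencils in \cite{tBK99}.

\begin{Lemma}\label{pencil}
The sums of $n+1$ terms $\zeta\,bb^*$, with $\zeta\in\CC$, are dense in the space of complex $n\times n$ matrices. Equivalently, $C_{n+1}=\RR^2\otimes\He_n$.
\end{Lemma}
\begin{proof}
A general matrix is $A+iB$, where $A,B$ are Hermitian, $A$ is invertible and $A^{-1}B$ has simple spectrum. Eigenvectors with eigenvalues $\lambda,\mu$ are orthogonal for $A$ and $B$ unless $\mu=\overline\lambda$. So, up to congruence, $(A,B)$ is a direct sum of blocks of size one, one for each real eigenvalue, and of blocks
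$$
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&\overline\lambda_j\\\lambda_j&0\end{pmatrix},\qquad\lambda_j\notin\RR.
$$
A block of size one takes one term, so we may assume that there are none. Let $b$ have components $(1,\beta_j)$ in the $j$-th block. Then
$$
\frac{\det(xA-B+bb^*)}{\det(xA-B)}=1+\sum_j\left(\frac{\beta_j}{x-\lambda_j}+\frac{\overline\beta_j}{x-\overline\lambda_j}\right).
$$
By partial fractions, we can choose the $\beta_j$ so that the numerator has $n$ distinct real roots. Then $(A,B-bb^*)$ splits into $n$ blocks of size one.
\end{proof}

Split the first factor into coordinate subspaces, $\CC^{m_1}=V_1\oplus\dots\oplus V_q$, and set $d_i=\dim V_i$ and $M'=M/m_1$. Then $E=\He_{m_1,\dots,m_k,n}$ is the direct sum of the diagonal blocks $E_i\cong\He_{d_i,m_2,\dots,m_k,n}$ and of off-diagonal blocks $E_{ij}$, with $i<j$. Let $g_i$ and $R_i$ be the smallest and the largest typical rank of $E_i$.

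\begin{Definition}
A \textit{bridge} between $i$ and $j$ is an element of $E_{ij}$ of the form
$$
(a'a^*+aa'^*)\otimes U,\qquad a\in V_i,\quad a'\in V_j,\quad U=a_2a_2^*\otimes\dots\otimes a_ka_k^*\otimes bb^*.
$$
Its \textit{ends} are $aa^*\otimes U\in E_i$ and $a'a'^*\otimes U\in E_j$.
\end{Definition}

A bridge has two useful properties. Modulo $E_i+E_j$ it equals the rank one tensor $(a+a')(a+a')^*\otimes U$. Moreover, it is a tangent vector at each of its ends: for instance, it is the derivative at $\varepsilon=0$ of $(a+\varepsilon a')(a+\varepsilon a')^*\otimes U$. The second property allows us to pay $g_i$ instead of $R_i$ for a diagonal block.

\begin{Proposition}\label{absorb}
Consider the multigraph on $\{1,\dots,q\}$ with $s_{ij}=d_id_jM'^2(n+1)$ edges between $i$ and $j$. Let $S\subseteq\{1,\dots,q\}$, and assume that we can assign to each $i\in S$ a set of $g_i$ edges incident to $i$, with no edge assigned twice. Then
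$$
R(m_1,\dots,m_k,n)\leq\sum_{i<j}s_{ij}+\sum_{i\in S}g_i+\sum_{i\notin S}R_i.
$$
\end{Proposition}
\begin{proof}
Fix a basis of $\He_{m_2}\otimes\dots\otimes\He_{m_k}$ made of products $a_2a_2^*\otimes\dots\otimes a_ka_k^*$. With respect to this basis and the coordinate bases of $V_i,V_j$, an element of $E_{ij}$ is a list of $d_id_jM'^2$ complex $n\times n$ matrices. A term $\zeta\,bb^*$ in one of these matrices is a bridge. So by Lemma \ref{pencil} the sums $\sum_e\beta_e$, with one bridge $\beta_e$ for each edge $e$, are dense in $\bigoplus_{i<j}E_{ij}$. By continuity they remain dense if we require the vectors defining the bridges to be general.

Let $h$ be the right hand side of the inequality. It is enough to show that
$$
T=\sum_e\beta_e+\sum_iD_i
$$
lies in $C_h$, for general bridges and arbitrary $D_i\in E_i$. Changing the $D_i$, we replace each unassigned bridge by a tensor of rank one. For $i\notin S$ we have $D_i\in C_{R_i}$.

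Let $i\in S$. The ends in $E_i$ of the bridges assigned to $i$ are $g_i$ general elements of rank one of $E_i$. By Lemma \ref{min} we can write $D_i=\sum_e\tau_e$, where $e$ runs over these edges and $\tau_e$ is tangent at the end of $\beta_e$ in $E_i$. Then $\beta_e+\tau_e$ is a tangent vector at the same point, and hence lies in $C_2$. So an assigned edge costs two and an unassigned edge costs one, which gives $T\in C_h$.
\end{proof}

The same argument applies to the first column of a tensor.

\begin{Proposition}\label{step}
For $m\geq5$ we have $R(m,n)\leq R(m-1,n)+\frac{2m-1}{2}(n+1)$.
\end{Proposition}
\begin{proof}
Write $\RR^{2m-1}=\RR^3\oplus\RR^{2m-4}$, and set $s=(m-2)(n+1)$ and $g=\lceil\frac{3n}{2}\rceil$. Note that $g\leq s$. By Lemma \ref{pencil} the sums $\sum_{l=1}^sw_l\otimes b_lb_l^*$, with $w_l\in\RR^{2m-4}$ and $b_l$ general, are dense in $\RR^{2m-4}\otimes\He_n$. Choose general $v_1,\dots,v_g\in\RR^3$. By Lemma \ref{min} and Proposition \ref{gennet}, every element of $\RR^3\otimes\He_n$ is a sum of tangent vectors $\tau_l$ at the points $v_l\otimes b_lb_l^*$, for $l\leq g$. In $\RR^{2m-1}\otimes\He_n$ the vector $w_l\otimes b_lb_l^*+\tau_l$ is tangent at $v_l\otimes b_lb_l^*$, so it lies in $C_2$. Hence $C_{s+g}=\RR^{2m-1}\otimes\He_n$.

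Therefore, the tensors $T$ such that $c(T)$ is a sum of $s+g$ terms with non-zero first coordinate are dense in $\He_{m,n}$. By Lemma \ref{lift} they lie in $C_h$ for $h=s+g+R(m-1,n)$. Finally, $s+g\leq\frac{2m-1}{2}(n+1)$.
\end{proof}

\begin{thm}\label{main}
Let $k\geq1$ and $m_1,\dots,m_k,n\geq2$. Set $M=m_1\cdots m_k$ and $\delta=\sum_i(m_i-1)$. The typical ranks of $\He_{m_1,\dots,m_k,n}$ form an interval $[g,R]$, and
\begin{itemize}
\item[(i)] $\frac{M^2}{2}(n-\delta)\leq g\leq\frac{M^2}{2}(n+1)$;
\item[(ii)] if $M=3$ then $5n-2\leq R\leq5n+2$;
\item[(iii)] if $M\geq4$ then $R\leq\frac{M^2}{2}(n+1)$.
\end{itemize}
In particular, for fixed $m_1,\dots,m_k$ the number of typical ranks is $n+O(1)$ if $M=2$, it is $\frac n2+O(1)$ if $M=3$, and it is bounded independently of $n$ if $M\geq4$.
\end{thm}
\begin{proof}
The typical ranks form an interval by Lemma \ref{int}.

(i) The space has dimension $M^2n^2$, and the tensors of rank one form a set of dimension $2n+2\delta-1$. So
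$$
g\geq\frac{M^2n^2}{2(n+\delta)}\geq\frac{M^2}{2}(n-\delta).
$$
A tensor in the complexification consists of $M^2/m_1$ tensors in $\CC^{m_1}\otimes\CC^n\otimes\CC^n$. Writing $m_1$ as a sum of twos and threes, we split each of them into pencils and nets. A general pencil has rank $n$, and by Proposition \ref{gennet} a general net has rank at most $\frac32(n+1)$. So each of the $M^2$ slices costs at most $\frac{n+1}{2}$, and the upper bound follows from Lemma \ref{min}.

(ii) Proposition \ref{inertia} and Lemma \ref{examples} (ii) give $R\geq3n+2(n-1)$. For the upper bound apply Proposition \ref{absorb} with $(d_1,d_2)=(1,2)$ and $S=\{2\}$. Here $s_{12}=2n+2$, $R_1=n$, and $g_2=2n$ by Theorem \ref{two}. So $R\leq5n+2$.

(iii) Assume first that $k\geq2$. Split $\CC^{m_1}$ into lines, and let $S$ be the set of all the vertices. Any two vertices are joined by $s=M'^2(n+1)$ edges, and $g_i\leq\frac s2$ by (i) applied to the format $(m_2,\dots,m_k,n)$. So the edges between two vertices suffice for both of them, and the required assignment exists. Proposition \ref{absorb} gives
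$$
R\leq\binom{m_1}{2}s+m_1\frac s2=\frac{M^2}{2}(n+1).
$$

Now let $k=1$ and $m=m_1\geq4$. For $m=4$ take $(d_1,d_2)=(2,2)$ and $S=\{1,2\}$. Then $s_{12}=4n+4$ and $g_1=g_2=2n$, so $R(4,n)\leq8n+4\leq8(n+1)$. Since $m^2=(m-1)^2+(2m-1)$, the bound for $m\geq5$ follows from Proposition \ref{step} by induction.

The last assertion follows from (i), (ii), (iii) and Theorem \ref{two}.
\end{proof}

\end{document}
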